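\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\norm}[1]{\big\lVert#1\big\rVert}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The subcritical uncertainty principle]{A short proof of the subcritical Fourier uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saucedo and Tikhonov showed that, for $0<\alpha<1$ and $1\le p,q\le\infty$, the condition
$$\norm{f(x)e^{\pi\alpha|x|^2}}_p+\norm{\widehat f(\xi)e^{\pi\alpha|\xi|^2}}_q\le 1$$
implies $|f(y)|\le C(1+|y|)^{d/p}e^{-\pi\alpha|y|^2}$ on $\R^d$, and that this rate is optimal when $p\ne1$.

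We derive both the estimate and its optimality from one elementary identity for Gaussians. The argument also gives optimality for $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

We normalize the Fourier transform on $\R^d$ as
$$\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx,$$
so that it fixes $e^{-\pi|x|^2}$. For $\alpha>0$ and $1\le p,q\le\infty$, the joint Gaussian decay of $f$ and $\widehat f$ is measured by
\begin{equation}\label{eq:N}
N(f):=\norm{f(x)e^{\pi\alpha|x|^2}}_p+\norm{\widehat f(\xi)e^{\pi\alpha|\xi|^2}}_q .
\end{equation}
The value $\alpha=1$ is critical. At this value, Hardy's theorem \cite{Hardy} says that for $p=q=\infty$ only the multiples of $e^{-\pi|x|^2}$ have $N(f)<\infty$. For all other pairs $(p,q)$, the theorem of Cowling and Price \cite{CP} leaves only $f=0$. See \cite{FS} for a survey.

In the subcritical range $\alpha<1$ there are many functions with $N(f)<\infty$, and one asks what they have in common. Their Hermite coefficients and their evolution under the harmonic oscillator are studied in \cite{Vemuri,KOR,Chaurasia}. Concerning pointwise decay, Kulikov, Oliveira, and Ramos \cite{KOR} obtained $f(y)=O(e^{-\pi(\alpha-\varepsilon)|y|^2})$ for every $\varepsilon>0$, and asked whether $\varepsilon$ can be removed when $p=q=2$. Saucedo and Tikhonov \cite[Theorem 1.1]{ST} showed that it cannot, and found the exact rate for $p\neq1$.

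The purpose of this note is to give a short proof of their theorem, in which the restriction on $p$ disappears.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$ and $1\le p,q\le\infty$. Then, uniformly in $y\in\R^d$,
\begin{equation}\label{eq:main}
\sup_{f\in L_1+L_2}\frac{|f(y)|}{\norm{f(x)e^{\pi\alpha|x|^2}}_p+\norm{\widehat f(\xi)e^{\pi\alpha|\xi|^2}}_q}\approx(1+|y|)^{\frac dp}e^{-\pi\alpha|y|^2},
\end{equation}
with constants depending only on $\alpha,d,p,q$.
\end{theorem}

As in \cite[Corollary 1.2]{ST}, the theorem determines which decay rates are shared by all functions of the class.

\begin{corollary}\label{cor}
Let $\alpha,p,q$ be as above and let $E:[0,\infty)\to[0,\infty)$. The function $f(y)e^{\pi\alpha|y|^2}E(|y|)$ is bounded for every $f$ with $N(f)<\infty$ exactly when $(1+t)^{d/p}E(t)$ is bounded.
\end{corollary}

Let us compare our argument with the earlier ones.

\begin{remark}\label{rem}
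\begin{enumerate}[label=(\roman*),leftmargin=*]
\item In \cite{ST}, the upper bound rests on reproducing kernels built from $L_p$-extremal polynomials, estimated by the Remez inequality and a Nikolskii inequality for generalized polynomials. The lower bound uses an inverse theorem of approximation theory, Legendre expansions, and the $L_p$-boundedness of Riesz means of expansions in Bessel functions. The last of these is the reason for excluding $p=1$.

\item The proof below needs only Fourier inversion, the Fourier transform of a Gaussian, and the inequalities of H\"older and Minkowski. It treats all $d,p,q$ and $y$ at once, and the extremal functions are given by the explicit formula \eqref{eq:extremal}.

\item Two ideas are taken from \cite{ST}. The first is to split $f(y)$ into low and high frequencies at a level comparable to $|y|$. The second is to look for extremizers among products of a Gaussian and a bandlimited function. Moreover, the dilated bump function that we use appears in their model result for power weights \cite[Theorem 1.3$'$]{ST}. What we add is the multiplier $G_s$ of Lemma \ref{lem:G}, which lets this simple bump handle Gaussian weights, in both directions.

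\item The individual devices are classical. Bounding the weight from below by a simpler one that agrees with it at $y$ occurs in \cite{KOR}, with a supporting half-space, and in \cite{ST}, with a power function. The Fourier transform of $f$ times a translated Gaussian is a short-time Fourier transform; see \cite{GZ} for its connection with Hardy's theorem. Bandlimited kernels damped by a Gaussian are familiar in sampling theory \cite{Qian}. Finally, \eqref{eq:I} is the usual proof of Nikolskii's inequality for bandlimited functions.
\end{enumerate}
\end{remark}

{\it Notation.}
\\
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\alpha,d,p,q$, and $A\approx B$ if $A\lesssim B\lesssim A$. The exponent conjugate to $p$ is $p'$. The supremum in \eqref{eq:main} is over those $f$ for which $0<N(f)<\infty$. For such $f$, H\"older's inequality gives $f,\widehat f\in L_1$. Whenever $\widehat f\in L_1$, we identify $f$ with the continuous function given by the inversion formula.

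\vspace{1mm}

{\it Outline of the paper.}
\\
Section \ref{sec:2} explains the idea and introduces the two auxiliary functions. The upper and lower bounds are proved in Sections \ref{sec:3} and \ref{sec:4}. Section \ref{sec:5} contains the proof of Corollary \ref{cor} and two variants of the theorem.

\section{Motivation and auxiliary functions}\label{sec:2}

\subsection{Idea of the proof}
If the spectrum of $g$ lies in a ball of radius $R$, then $|g(y)|\lesssim R^{d/p}\norm{g}_p$, and a bump of width $1/R$ centered at $y$ shows that this is sharp. Theorem \ref{thm:main} thus says that, near $y$, the function $f(x)e^{\pi\alpha|x|^2}$ behaves as if it had bandwidth $R\approx1+|y|$.

This suggests multiplying $f$ by $e^{\pi\alpha|x|^2}$ for the upper bound, and multiplying a bump by $e^{-\pi\alpha|x|^2}$ for the lower bound. The first multiplier has no Fourier transform, and the Fourier transform of the second does not become small as $|y|$ grows. Both defects are cured by replacing $e^{\pm\pi\alpha|x|^2}$ with the multiple of a translate of $e^{-\pi|x|^2}$ that touches it from below at $y$.

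\subsection{The Gaussian $G_s$ and the bump $\phi$}
From now on $y\in\R^d$ is fixed. For $s>-1$, put
\begin{equation}\label{eq:G}
G_s(x):=e^{\pi s|x|^2-\pi(1+s)|x-y|^2}.
\end{equation}

\begin{lemma}\label{lem:G}
The function $G_s$ has the following properties$:$
\begin{itemize}
\item[\textnormal{(1)}] $0<G_s(x)\le e^{\pi s|x|^2}$, with equality at $x=y;$
\item[\textnormal{(2)}] if $u\in L_1+L_2$ and $\widehat u\in L_1$, then
$$\big|\widehat{uG_s}(\xi)\big|\le e^{\pi s(1+s)|y|^2}\int_{\R^d}|\widehat u(\eta)|\,e^{-\pi|\xi-\eta|^2}\,d\eta .$$
\end{itemize}
\end{lemma}

\begin{proof}
Item (1) is clear. Completing the square in \eqref{eq:G} gives
$$G_s(x)=e^{\pi s(1+s)|y|^2}\,e^{-\pi|x-(1+s)y|^2}.$$
Hence $|\widehat{G_s}(\xi)|=e^{\pi s(1+s)|y|^2}e^{-\pi|\xi|^2}$, and (2) follows from $\widehat{uG_s}=\widehat u*\widehat{G_s}$.
\end{proof}

We also fix a Schwartz function $\phi$, depending only on $d$, such that
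$$0\le\widehat\phi\le1,\qquad \widehat\phi(\xi)=1\ \text{ for }|\xi|\le1,\qquad \widehat\phi(\xi)=0\ \text{ for }|\xi|\ge2 .$$
In particular, $\phi(0)=\int\widehat\phi>0$.

\section{Proof of the upper bound in Theorem \ref{thm:main}}\label{sec:3}

By Lemma \ref{lem:G} (1), we have $\norm{fG_\alpha}_p\le\norm{fe^{\pi\alpha|x|^2}}_p$. The ``$\lesssim$'' part of \eqref{eq:main} is therefore contained in the next statement.

\begin{lemma}\label{lem:upper}
Let $0<\alpha<1$, and let $f\in L_1+L_2$ satisfy $\widehat fe^{\pi\alpha|\xi|^2}\in L_q$. Then
$$|f(y)|e^{\pi\alpha|y|^2}\lesssim(1+|y|)^{\frac dp}\norm{fG_\alpha}_p+\norm{\widehat fe^{\pi\alpha|\xi|^2}}_q .$$
\end{lemma}

\begin{proof}
Set $g:=fG_\alpha$ and $R:=3(1+|y|)$. Since $\widehat f\in L_1$, the function $g$ is continuous and $g,\widehat g\in L_1$. By Fourier inversion,
\begin{align*}
f(y)e^{\pi\alpha|y|^2}=g(y)&=R^d\int_{\R^d}g(x)\phi\big(R(y-x)\big)\,dx\\
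&\quad+\int_{\R^d}\big(1-\widehat\phi(\xi/R)\big)\widehat g(\xi)e^{2\pi i\langle y,\xi\rangle}\,d\xi=:I+II .
\end{align*}
H\"older's inequality gives
\begin{equation}\label{eq:I}
|I|\le R^{\frac dp}\norm{\phi}_{p'}\norm{g}_p .
\end{equation}
For $II$ we apply Lemma \ref{lem:G} (2), note that $\alpha(1+\alpha)\le2\alpha$, and write $\xi=\eta+\zeta$:
$$|II|\le\int_{|\xi|>R}|\widehat g(\xi)|\,d\xi\le e^{2\pi\alpha|y|^2}\iint_{|\eta+\zeta|>R}|\widehat f(\eta)|\,e^{-\pi|\zeta|^2}\,d\eta\,d\zeta .$$
On the domain of integration, $|\eta|^2+|\zeta|^2\ge R^2/2\ge4|y|^2$, and so
$$e^{2\pi\alpha|y|^2}\le e^{\frac{\pi\alpha}2|\eta|^2}e^{\frac\pi2|\zeta|^2}.$$
Using H\"older's inequality once more, we conclude that
\[
|II|\le\int_{\R^d}|\widehat f(\eta)|e^{\frac{\pi\alpha}2|\eta|^2}\,d\eta\int_{\R^d}e^{-\frac\pi2|\zeta|^2}\,d\zeta\lesssim\norm{\widehat fe^{\pi\alpha|\xi|^2}}_q .\qedhere
\]
\end{proof}

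\section{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:4}

Now we take $s=-\alpha$. Because $\alpha<1$, the exponent $s(1+s)$ in Lemma \ref{lem:G} (2) is negative, and this gain pays for a bandwidth proportional to $1+|y|$. Set
$$\delta:=1-\alpha,\qquad r:=\frac\delta4(1+|y|),\qquad u(x):=\phi\big(r(x-y)\big),$$
and consider the Schwartz function
\begin{equation}\label{eq:extremal}
f(x):=u(x)G_{-\alpha}(x)=\phi\big(r(x-y)\big)\,e^{-\pi\alpha|x|^2-\pi\delta|x-y|^2}.
\end{equation}
Since $f(y)=\phi(0)e^{-\pi\alpha|y|^2}$, the ``$\gtrsim$'' part of \eqref{eq:main} follows from the next lemma.

\begin{lemma}\label{lem:lower}
The function \eqref{eq:extremal} satisfies $N(f)\lesssim(1+|y|)^{-d/p}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:G} (1),
$$\norm{fe^{\pi\alpha|x|^2}}_p\le\norm{u}_p=r^{-\frac dp}\norm{\phi}_p\lesssim(1+|y|)^{-\frac dp}.$$
Next, the function $|\widehat u(\eta)|=r^{-d}\widehat\phi(\eta/r)$ has integral $\phi(0)$ and vanishes unless $|\eta|\le2r$. For such $\eta$ we have $|\eta|^2\le\delta^2(1+|y|^2)/2$, and therefore
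$$\alpha|\xi|^2-|\xi-\eta|^2=\frac\alpha\delta|\eta|^2-\delta\Big|\xi-\frac\eta\delta\Big|^2\le\frac{\alpha\delta}2\big(1+|y|^2\big)-\delta\Big|\xi-\frac\eta\delta\Big|^2 .$$
Inserting this into Lemma \ref{lem:G} (2), where now $s(1+s)=-\alpha\delta$, we get
$$|\widehat f(\xi)|e^{\pi\alpha|\xi|^2}\le e^{\frac{\pi\alpha\delta}2(1-|y|^2)}\int_{\R^d}|\widehat u(\eta)|\,e^{-\pi\delta|\xi-\eta/\delta|^2}\,d\eta .$$
Thus, by Minkowski's integral inequality,
\[
\norm{\widehat fe^{\pi\alpha|\xi|^2}}_q\le e^{\frac{\pi\alpha\delta}2(1-|y|^2)}\,\phi(0)\,\norm{e^{-\pi\delta|\xi|^2}}_q\lesssim(1+|y|)^{-\frac dp}.\qedhere
\]
\end{proof}

Theorem \ref{thm:main} is proved.

\section{Final remarks}\label{sec:5}

1. To deduce Corollary \ref{cor}, observe that $X:=\{f:N(f)<\infty\}$ is a Banach space with norm $N$. Indeed, if $(f_n)$ is a Cauchy sequence, then $f_n\to f$ and $\widehat{f_n}\to h$ in the two weighted spaces, hence in $L_1$, so that $h=\widehat f$. By Theorem \ref{thm:main}, the functional $f\mapsto f(y)e^{\pi\alpha|y|^2}E(|y|)$ on $X$ has norm comparable to $(1+|y|)^{d/p}E(|y|)$. By the Banach--Steinhaus theorem, these functionals are bounded at each $f$ if and only if their norms are bounded.

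\medskip

2. The two weights may have different exponents, as noted in \cite[Remark 1.4]{ST}. Given $\alpha,\beta>0$, put $\gamma:=\sqrt{\alpha\beta}$, $t:=(\beta/\alpha)^{1/4}$, and $f_t(x):=f(tx)$. Then
\begin{equation}\label{eq:scaling}
\begin{aligned}
\norm{f_te^{\pi\gamma|x|^2}}_p&=t^{-d/p}\norm{fe^{\pi\alpha|x|^2}}_p,\\
\norm{\widehat{f_t}e^{\pi\gamma|\xi|^2}}_q&=t^{-d/q'}\norm{\widehat fe^{\pi\beta|\xi|^2}}_q .
\end{aligned}
\end{equation}
Suppose that $\alpha\beta<1$. Applying Theorem \ref{thm:main} with exponent $\gamma$ at the point $y/t$, we see that \eqref{eq:main} remains true with the weight $e^{\pi\beta|\xi|^2}$ on $\widehat f$, the constants now depending on $\beta$ too. Since decreasing $\beta$ only decreases the denominator, the upper bound holds for all $\alpha,\beta>0$.

\medskip

3. It is pointed out in \cite[Remark 1.4 (v)]{ST} that the upper bound needs the weighted norm of $f$ only on a neighborhood of $y$ of size $\lambda|y|$. Our proof gives this refinement as well.

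\begin{proposition}
Let $\alpha,\beta,\lambda>0$, $1\le p,q\le\infty$, and $B:=\{x:|x-y|\le\lambda|y|\}$. If $f\in L_1+L_2$ and $\widehat fe^{\pi\beta|\xi|^2}\in L_q$, then
$$|f(y)|e^{\pi\alpha|y|^2}\le C(1+|y|)^{\frac dp}\Big(\norm{fe^{\pi\alpha|x|^2}}_{L_p(B)}+\norm{\widehat fe^{\pi\beta|\xi|^2}}_q\Big),$$
where $C=C(\alpha,\beta,\lambda,d,p,q)$.
\end{proposition}

\begin{proof}
The condition $|x-y|\le\lambda|y|$ is invariant under dilations. So, decreasing $\beta$ and then rescaling as in \eqref{eq:scaling}, we may assume that $\alpha=\beta$ and $\alpha(1+1/\lambda)^2\le1/2$. For $x\notin B$ we have $|x|\le(1+1/\lambda)|x-y|$, whence $G_\alpha(x)\le e^{-\pi|x-y|^2/2}$. As $\norm{f}_\infty\le\norm{\widehat f}_1\lesssim\norm{\widehat fe^{\pi\alpha|\xi|^2}}_q$, it follows that
$$\norm{fG_\alpha}_p\lesssim\norm{fe^{\pi\alpha|x|^2}}_{L_p(B)}+\norm{\widehat fe^{\pi\alpha|\xi|^2}}_q ,$$
and Lemma \ref{lem:upper} finishes the proof.
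\end{proof}

\end{document}
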